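# On Dark Matter Annihilation through an Anomalous $Z'$ at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow Majorana dark matter (DM) coupled to an anomalous $Z'$ annihilates through the divergence of the $Z'$ current. Existing predictions keep two-body final states at the lowest non-vanishing order. We compute the inclusive $s$-wave cross section of heavy DM at next-to-leading order (NLO) in the Standard Model gauge, Yukawa and Higgs couplings, in closed form and for arbitrary $Z'$ charges. The calculation requires the current correlator through three loops. We carry it out for a general gauge–Yukawa theory and check that it reproduces the two-loop Konishi anomalous dimension. At a DM mass of 1 TeV the rates of the benchmark models of Ismail, Katz and Racco increase by 9% to 43%. We also obtain the NLO condition for the gauge boson channels to dominate. If the top Yukawa coupling violates the $U(1)'$, this condition can fail even for very heavy DM. The same formula gives the NLO total width of a heavy axion-like particle.

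## 1 Introduction

For DM heavier than a TeV, annihilation in galaxies is one of the few processes within experimental reach. Searches for it are often interpreted in simplified models, where one mediator connects the DM to the Standard Model (SM). A common choice is a Majorana fermion coupled to a heavy $Z'$. Its annihilation into light fermions is suppressed by the velocity or by the fermion mass, so the signal is controlled by effects that would otherwise be small corrections.

Many such $Z'$ models are anomalous and must be treated as effective field theories (EFTs) [1]. Ismail, Katz and Racco [2] computed the annihilation into pairs of SM gauge bosons induced by the anomalies. They found that it dominates at low velocity for DM above about 200 GeV. Related one-loop calculations exist in effective theories and in anomaly-free completions [3, 4], and one-loop amplitudes remain the basis of recent studies [5].

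A longitudinal $Z'$ couples like an axion-like particle (ALP) [6], so results on pseudoscalar decays are also relevant. The running of ALP couplings is known [7], as are the one-loop corrections to their two-body vertices [8]. The inclusive QCD corrections to decays into gluons and quark pairs are classic results [9, 10]. Work on decaying DM has shown that three-body final states with a Higgs or a longitudinal gauge boson overtake fermion pairs at a few TeV [11]. To our knowledge the inclusive rate has not been computed at NLO in the full SM, either for a $Z'$ or for an ALP.

In this work we compute that rate. The result for a general theory is Eqs. (4.5) and (4.9), and its SM form is Eqs. (4.11)–(4.14). The new parts are:

- the complete NLO correction to the three-body channels;
- the electroweak and top Yukawa corrections to the inclusive fermion-pair term;
- the inclusive electroweak corrections to the anomalous channels.

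We use three published two-loop correlators [9, 10, 12], each stated where it enters, and evaluate the other graphs here. Related massless Yukawa graphs occur in studies of the local renormalization group and of conformal central charges [13].

Sec. 2 reduces the cross section to a spectral function, and Sec. 3 lists benchmark models. Sec. 4 contains the calculation and its consequences. Sec. 5 gives checks and limitations, and Sec. 6 concludes. The loop integrals are evaluated in the Appendix.

## 2 Effective Theory for $s$-Wave Annihilation

The interactions are

$$
\mathcal L\supset \tfrac12 g_\chi Z'_\mu\,\bar\chi\gamma^\mu\gamma_5\chi+g_{Z'}Z'_\mu J^\mu ,\qquad
J^\mu=\psi^\dagger\bar\sigma^\mu Q\psi+Q_H\,H^\dagger i\overleftrightarrow{D}{}^\mu H .
\tag{2.1}
$$

Here $\psi$ collects the left-handed Weyl fermions, and $Q$ is any Hermitian matrix commuting with the SM gauge group. As in Ref. [2], the spectator fermions are heavy and the Wess–Zumino counterterm preserves SM gauge invariance. Thus $J^\mu$ is the gauge-invariant current.

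We write the Yukawa interaction as $-\tfrac12\phi_a\psi^TY_a\psi+\text{h.c.}$, with real scalars $\phi_a$ and symmetric matrices $Y_a$. The scalar potential is invariant under the $U(1)'$. The Ward identity is then $\partial\cdot J=O_A+O_Y$, with

$$
O_A=\sum_{k=1}^3A_k\,a_k\,F_{k\,\mu\nu}\tilde F_k^{\mu\nu},\qquad
O_Y=\tfrac12\phi_a\psi^Td_a\psi+\text{h.c.},\qquad a_k=\frac{g_k^2}{16\pi^2}.
\tag{2.2}
$$

We use $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, and $g_1$ is the hypercharge coupling. The anomaly coefficients are defined by $\mathrm{tr}(Q\,t_k^\alpha t_k^\beta)=A_k\delta^{\alpha\beta}$. The tensor $d_a$ is the variation of $Y_a$ under the $U(1)'$: an entry whose three fields have total charge $\Delta$ is multiplied by $i\Delta$. The relative sign of $O_A$ and $O_Y$ will not matter.

The spin-summed tensor of the DM current is

$$
4\left[p_1^\mu p_2^\nu+p_1^\nu p_2^\mu-g^{\mu\nu}(p_1\cdot p_2-m_\chi^2)\right].
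$$

At threshold $p_1=p_2=q/2$, so its spin average is $q^\mu q^\nu/2$. Contracting $q^\mu$ with the $Z'$ propagator gives $q_\nu/m_{Z'}^2$ up to a phase. Every SM final state $X$ is therefore produced through $\langle X|\partial\cdot J|0\rangle$. Define

$$
2\pi\rho(q^2)=\sum_X(2\pi)^4\delta^4(q-p_X)\,|\langle X|\partial\cdot J|0\rangle|^2 .
\tag{2.3}
$$

Dividing by the flux factor $4m_\chi^2$ gives

$$
\sigma v_{\rm rel}=\frac{g_\chi^2g_{Z'}^2m_\chi^2}{\pi m_{Z'}^4}\,R,\qquad R=\frac{4\pi^2\rho(s)}{s^2},\qquad s=4m_\chi^2 .
\tag{2.4}
$$

For single $Z'$ exchange this holds to all orders in the SM couplings. It is the inclusive form of the Goldstone equivalence used in Ref. [6]. An ALP of mass $\sqrt s$ coupled to $(O_A+O_Y)/f$ has total width $s^{3/2}R/(4\pi f^2)$.

We expand in the couplings at fixed $s$ and fixed Higgs vacuum expectation value $v$, counting $g_k\sim Y\sim\sqrt\lambda\sim g$. NLO means all corrections of relative order $g^2$. These include both loop factors and ratios such as $m_t^2/s$, so we need $s\gg m_t^2$.

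Split $\rho=\rho_A+\rho_Y+2\rho_{AY}$ according to Eq. (2.2). In the interference, the two gauge lines leaving $O_A$ must end on gauge vertices, which costs $g^2$. The fermion loop through $O_Y$ needs a chirality flip, which costs one Yukawa coupling. Hence, up to logarithms,

$$
2|\rho_{AY}|=O(g^3)\,2\sqrt{\rho_A\rho_Y}\le O(g^3)\,(\rho_A+\rho_Y).
\tag{2.5}
$$

It therefore suffices to compute $\rho_A$ and $\rho_Y$ separately at NLO. Their sum is NLO accurate for every charge assignment, whichever term is larger.

## 3 Benchmark Models

For flavor-diagonal charges, each SM Yukawa coupling $y_f$ has a definite total charge $\Delta_f$. Table 1 lists the quantities that control the rate.

The first three models are those of Ref. [2]. In $U(1)'^{\,c_V^t}_{\rm ax}$ every left-handed Weyl fermion has charge $-1$, except that $t^c$ has charge $+1$. All three models preserve the top Yukawa coupling. We add two that do not: the fully axial model, with all fermion charges equal to $-1$, and a model in which only $t^c$ is charged.

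| Model | $A_3$ | $A_2$ | $A_1$ | $\Delta_t$ |
|---|---|---|---|---|
| $U(1)'_{B+L}$ | $0$ | $3$ | $-3$ | $0$ |
| $U(1)'_{L}$ | $0$ | $3/2$ | $-3/2$ | $0$ |
| $U(1)'^{\,c_V^t}_{\rm ax}$ | $-5$ | $-6$ | $-22/3$ | $0$ |
| $U(1)'_{\rm ax}$ | $-6$ | $-6$ | $-10$ | $-2$ |
| $U(1)'_{t^c}$ | $1/2$ | $0$ | $4/3$ | $1$ |

**Table 1.** Anomaly coefficients and the charge of the top Yukawa operator. In all cases $Q_H=0$.

A non-conserved current is renormalized. The charges are therefore $\overline{\rm MS}$ parameters at the scale $\mu$, like the SM couplings.

## 4 Annihilation Cross Section at Next-to-Leading Order

### 4.1 Correlators in position space

We work in $4-2\epsilon$ Euclidean dimensions and in Landau gauge. We define $v$ as the minimum of the $\overline{\rm MS}$ effective potential, so tadpoles cancel. There is no gauge–Goldstone mixing in this gauge. Let

$$
L=\ln\frac{x^2\mu^2e^{2\gamma_E}}{4},\qquad \ell=\ln\frac{\mu^2}{s}.
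$$

A correlator at $x\neq0$ determines its spectral function through

$$
\frac1{(x^2)^n}\ \longleftrightarrow\ \rho(s)=\frac{\pi^2\,4^{2-n}s^{n-2}}{\Gamma(n)\Gamma(n-1)} .
\tag{4.1}
$$

Differentiating in $n$ shows that a factor $L$ becomes $\ell+H_{n-1}+H_{n-2}$, where $H_j$ is a harmonic number.

Let $D(x)$ be the massless scalar propagator and $B=\partial^2D^2$ the fermion bubble. In four dimensions $D=1/(4\pi^2x^2)$ and $B=8D^2/x^2$. The cases we need are

$$
\begin{aligned}
D^2&\to\frac1{16\pi^2},\\
B&\to\frac{s}{16\pi^2}, &&L\to\ell+\tfrac52,\\
BD&\to\frac{s^2}{6(16\pi^2)^2}, &&L\to\ell+\tfrac{10}3 .
\end{aligned}
\tag{4.2}
$$

We also need the spinor correlator $\gamma\cdot x/(x^2)^{n+1}\propto n^{-1}\gamma\cdot\partial\,(x^2)^{-n}$ at $n=2$. For it the same argument gives $L\to\ell+\frac32$.

### 4.2 Annihilation through the anomaly

The operator $F\tilde F$ creates two massless vectors with $\sum|\mathcal M|^2=8s^2$. Each gauge boson therefore contributes $A_k^2a_k^2$ to $R$.

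For a gauge theory with Dirac fermions of total Dynkin index $T$, the two-loop correction factor is (Eq. (23) of the first paper in Ref. [9])

$$
1+a_k\left[C_A\left(\tfrac{97}3+\tfrac{22}3\ell\right)-T\left(\tfrac{28}3+\tfrac83\ell\right)\right].
\tag{4.3}
$$

At this order matter enters only through the one-loop vacuum polarization on one gauge line. A Weyl fermion counts as half a Dirac fermion. The polarizations of a Dirac fermion and of a complex scalar are the same massless bubble multiplied by $4(1-\epsilon)/(3-2\epsilon)$ and $1/(3-2\epsilon)$, respectively.

The pole of the unrenormalized Dirac contribution is fixed by the renormalization of $g_k^4$. The unrenormalized scalar contribution, per unit index, is therefore

$$
\frac{a_k}{4(1-\epsilon)}\left[-\tfrac83\left(\tfrac1\epsilon+\ell\right)-\tfrac{28}3\right]
=a_k\left[-\tfrac23\left(\tfrac1\epsilon+\ell\right)-3\right]+O(\epsilon).
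\tag{4.4}
$$

For Weyl fermions of total index $T_F$ and complex scalars of total index $T_S$, the renormalized factor is

$$
1+a_k\left[C_A\left(\tfrac{97}3+\tfrac{22}3\ell\right)-T_F\left(\tfrac{14}3+\tfrac43\ell\right)-T_S\left(3+\tfrac23\ell\right)\right].
\tag{4.5}
$$

It remains to include the vector masses in the Born term. With $c_k=A_ka_k$, its electroweak part is

$$
2c_2^2\Big(1-\frac{4m_W^2}s\Big)^{3/2}+c_{ZZ}^2\Big(1-\frac{4m_Z^2}s\Big)^{3/2}+2c_{Z\gamma}^2\Big(1-\frac{m_Z^2}s\Big)^3+c_{\gamma\gamma}^2 ,
$$

where $c_{ZZ}=c_W^2c_2+s_W^2c_1$, $c_{Z\gamma}=s_Wc_W(c_2-c_1)$ and $c_{\gamma\gamma}=s_W^2c_2+c_W^2c_1$. To first order in the squared masses this equals

$$
3c_2^2\Big(1-\frac{3g_2^2v^2}{2s}\Big)+c_1^2\Big(1-\frac{3g_1^2v^2}{2s}\Big).
\tag{4.6}
$$

Interference between different gauge factors requires both gauge lines to change identity, so it starts at relative order $g^4$.

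### 4.3 Annihilation through the Yukawa couplings

Shift $\phi_a\to v_a+\phi_a$ and put $m=v_aY_a$ and $d_v=v_ad_a$. For symmetric matrices we use the abbreviations

$$
(U_1U_2)=\mathrm{Re\,tr}\,U_1U_2^\dagger,\qquad (U_1U_2U_3U_4)=\mathrm{Re\,tr}\,U_1U_2^\dagger U_3U_4^\dagger .
$$

The Born correlator of $O_Y$ is $(d_ad_a)BD+(d_vd_v)B$. The first term describes two fermions and a scalar, and the second a fermion pair.

**Gauge corrections.** Decompose $d$ into mutually orthogonal parts $d^{(j)}$ in which the two fermions and the scalar have definite Casimirs $C_1,C_2,C_\phi$. We include the couplings in these, $C=\sum_ka_k\,t_k^\alpha t_k^\alpha$.

A gauge correction to the three-line graph is either a self-energy or an exchange between two lines. In position space the lines not involved are simply overall factors. Gauge invariance gives $2t_1\cdot t_2=C_\phi-C_1-C_2$ and its permutations. The relative correction therefore has the form

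$$
f_\psi(L)\,(C_1+C_2)+f_\phi(L)\,C_\phi ,
$$

with two functions that do not depend on the representations. We fix them from two special cases.

If the scalar is neutral, the graph is $D$ times the scalar-current correlator. The latter has spectral correction $C(17+6\ell)$ [10], where $C$ is the common Casimir of the two charged fields. By Eq. (4.2), $2f_\psi=6L+2$.

If one fermion is neutral, the graph is a free fermion line times the correlator of the spinor $\phi\psi$. Its spectral correction is $C(\frac{29}2+3\ell)$, as computed for right-handed neutrino decay [12]. Using $L\to\ell+\frac32$, we find $f_\psi+f_\phi=3L+10$.

Thus $f_\psi=3L+1$ and $f_\phi=9$, and the correction to the coefficient of $BD$ is

$$
\Gamma_0=\sum_j(d^{(j)}_ad^{(j)}_a)\left[(3L+1)(C_1+C_2)+9C_\phi\right].
\tag{4.7}
$$

In the term of order $v^2$ a single gauge line cannot end on the background, because the propagator is transverse. The massless fermion self-energy also vanishes in Landau gauge. Only the exchange between the two fermions remains. It is proportional to $t_1\cdot t_2$ and is again normalized by the neutral case, so

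$$
\Gamma_v=\sum_j(d^{(j)}_vd^{(j)}_v)\,(3L+1)(C_1+C_2-C_\phi).
\tag{4.8}
$$

**Yukawa corrections.** There are eight three-loop graphs of order $v^0$ and eight two-loop graphs of order $v^2$. They are enumerated and evaluated in the Appendix, and collected in Table 2. After renormalization, graph $n$ equals $r_nI_n/16\pi^2$ times $BD$ for $n\le8$, or times $B$ for $n\ge9$.

| $n$ | $I_n$ | Integral | $r_n$ | $t$ | $b$ |
|---|---|---|---|---|---|
| 1 | $(d_ad_c)(Y_aY_c)$ | $B\,(D*B*D)$ | $-L-2$ | $3$ | $3$ |
| 2 | $(d_aY_c)(d_aY_c)$ | $D\,(B*D*B)$ | $-2L+1$ | $3$ | $0$ |
| 3 | $(d_aY_c)(d_cY_a)$ | $(B*D)^2$ | $1/2$ | $-3$ | $0$ |
| 4 | $(d_ad_aY_cY_c)$ | $\{\sigma,\ S*\sigma*S\}$ | $-L-1$ | $3/2$ | $1/2$ |
| 5 | $(d_aY_aY_cd_c)$ | $\{S,\ \sigma*S*\sigma\}$ | $-2L-1$ | $3/2$ | $0$ |
| 6 | $(d_aY_ad_cY_c)$ | $\{\sigma*S,\ \sigma*S\}$ | $-1/2$ | $-3/2$ | $0$ |
| 7 | $(d_aY_cd_aY_c)$ | $-\frac12DV_1$ | $-2L$ | $0$ | $0$ |
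| 8 | $(d_ad_cY_aY_c)$ | $\{S,\ V_2\}$ | $-4L-2$ | $0$ | $-1/2$ |
| 9 | $(d_vY_c)(d_vY_c)$ | $B*D*B$ | $-2L+1$ | $3$ | $0$ |
| 10 | $(d_vd_vY_cY_c)$ | $\{S,\ S*\sigma*S\}$ | $-L-1$ | $3/2$ | $1/2$ |
| 11 | $(d_vY_cd_vY_c)$ | $-\frac12V_1$ | $-2L$ | $0$ | $0$ |
| 12 | $(d_ad_amm)$ | $\{\sigma,\ S*S*S\}$ | $-2$ | $3/2$ | $1/2$ |
| 13 | $(d_vmY_cd_c)$ | $2\{S,\ S*S*\sigma\}$ | $-2L-2$ | $3/2$ | $0$ |
| 14 | $(d_vmd_cY_c)$ | $2\{S*S,\ \sigma*S\}$ | $-2$ | $-3/2$ | $0$ |
| 15 | $(d_amd_am)$ | $\frac12D\{S*S,\ S*S\}$ | $-1$ | $0$ | $0$ |
| 16 | $(d_vd_cmY_c)$ | $-2\{S,\ D^2*S\}$ | $-4L-4$ | $0$ | $-1/2$ |

**Table 2.** The Yukawa corrections. Here $S=-\gamma\cdot\partial D$, $\sigma=SD$, the star denotes convolution, and $\{F,G\}=-\mathrm{tr}[F(x)G(-x)]$. The last two columns are the SM values of $I_n$, normalized as in Sec. 4.4.

**Mass insertions.** Two effects of relative order $g^2$ remain. First, the scalar mass matrix $M^2$ adds

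$$
\frac{M^2}{16\pi^2}\Big(L+\ln\frac{M^2}{\mu^2}-1\Big)
$$

to $D$, by the short-distance expansion of the massive propagator. Second, the fermion-pair term receives two fermion mass insertions. These are graphs 12 and 15 with the scalar line removed.

Adding all contributions gives

$$
\begin{aligned}
\langle O_Y(x)O_Y(0)\rangle={}&BD\Big[(d_ad_a)+\Gamma_0+\frac1{16\pi^2}\sum_{n=1}^8r_nI_n\Big]\\
&+B\Big[(d_vd_v)+\Gamma_v+\frac1{16\pi^2}\sum_{n=9}^{16}r_nI_n\Big]\\
&+B\,\frac{(d_ad_c)}{16\pi^2}\Big[M^2\Big(L+\ln\frac{M^2}{\mu^2}-1\Big)\Big]_{ac}\\
&-D^2\big[4(d_vd_vmm)+2(d_vmd_vm)\big].
\end{aligned}
\tag{4.9}
$$

The substitutions (4.2) turn this into $\rho_Y$ at NLO. No assumption about flavor or CP has been made.

### 4.4 Result for the Standard Model

To obtain a compact expression we now take diagonal charges and $V_{\rm CKM}=1$. Among the terms quartic in the Yukawa couplings we keep those proportional to $\Delta_f^2y_f^2y_t^2$. The rest are smaller than a top Yukawa correction by at least $y_b/y_t$. This holds for all charges, since $2|\Delta_t\Delta_f|y_ty_f\le\Delta_t^2y_t^2+\Delta_f^2y_f^2$. The omitted terms can be read off from Eq. (4.9) if needed.

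A fermion with $N_f$ colors contributes $4N_f\Delta_f^2y_f^2$ to $(d_ad_a)$ and $N_f\Delta_f^2y_f^2v^2$ to $(d_vd_v)$. The quartic invariants follow from the contractions familiar from the one-loop Yukawa beta function [14]:

$$
\begin{gathered}
Y_aY_a^\dagger=\mathrm{diag}\,(y_t^2+y_b^2,\ 2y_t^2,\ 2y_b^2)\quad\text{on }(q_3,t^c,b^c),\\
Y_cY_a^\dagger Y_c=-y_b^2Y_a^{(t)}-y_t^2Y_a^{(b)},\\
(Y_aY_c)=3y_t^2\delta_{ac},\qquad (d_aY_c)=3\Delta_ty_t^2\,\Omega_{ac}.
\end{gathered}
\tag{4.10}
$$

Here $Y^{(f)}$ is the part of $Y$ proportional to $y_f$. The antisymmetric orthogonal matrix $\Omega$ is the complex structure of the Higgs doublet.

Each $d$ supplies $i\Delta_f$ in an undaggered slot and $-i\Delta_f$ in a daggered one. In the crossed traces the four placements of top and bottom vertices are equal by cyclicity and reversal. Exactly one of them contributes to the $\Delta_b^2$ part of $I_8$, and likewise of $I_{16}$.

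The last two columns of Table 2 give the resulting $I_n$, in units of $y_t^2$ times the corresponding Born invariant. For all other fermions the only entry is $I_1=3$. The sums $\sum r_nI_n$ are

| | $t$ | $b$ | other |
|---|---|---|---|
| $n\le8$ | $-\frac{27}2L-\frac{27}4$ | $-\frac32L-\frac{11}2$ | $-3L-6$ |
| $n\ge9$ | $-\frac{21}2L-\frac32$ | $\frac32L+\frac12$ | $0$ |

In Eq. (4.5) we set $(C_A,T_F,T_S)=(3,6,0)$, $(2,6,\frac12)$ and $(0,10,\frac12)$ for $k=3,2,1$. Writing $a_f=y_f^2/16\pi^2$ and $m_f=y_fv/\sqrt2$, we arrive at our main result:

$$
\boxed{\;
\begin{aligned}
\sigma v_{\rm rel}=\frac{g_\chi^2g_{Z'}^2m_\chi^2}{\pi m_{Z'}^4}\Big\{&8A_3^2a_3^2K_3+3A_2^2a_2^2K_2+A_1^2a_1^2K_1\\
&+\sum_fN_f\Delta_f^2\Big[\frac{a_f}6K_f+\frac{m_f^2}{8m_\chi^2}K_f'\Big]\Big\}.
\end{aligned}\;}
\tag{4.11}
$$

The factors for the anomalous channels are

$$
\begin{aligned}
K_3&=1+a_3(69+14\ell),\\
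K_2&=1+a_2\left(\tfrac{211}6+\tfrac{19}3\ell\right)-\frac{3g_2^2v^2}{2s},\\
K_1&=1-a_1\left(\tfrac{289}6+\tfrac{41}3\ell\right)-\frac{3g_1^2v^2}{2s}.
\end{aligned}
\tag{4.12}
$$

Those for the Yukawa channels are

$$
\begin{aligned}
K_f&=1+(11+3\ell)\,C_f+9C_H-\kappa_fa_t,\\
K'_f&=1+\left(\tfrac{17}2+3\ell\right)(C_f-C_H)-\kappa'_fa_t+\frac{\lambda}{8\pi^2}\Big(\ln\frac{m_h^2}s+\frac32\Big)-\frac{2m_f^2}s .
\end{aligned}
\tag{4.13}
$$

Here $m_h^2=2\lambda v^2$ and $C_H=\frac34a_2+\frac14a_1$. The quantity $C_f$ is the sum of the Casimirs of $f_L$ and $f_R$, for example $C_t=\frac83a_3+\frac34a_2+\frac{17}{36}a_1$. Finally,

$$
\begin{aligned}
\kappa_t&=\tfrac{207}4+\tfrac{27}2\ell, &\kappa_b&=\tfrac{21}2+\tfrac32\ell, &\kappa_{\rm other}&=16+3\ell,\\
\kappa'_t&=\tfrac{111}4+\tfrac{21}2\ell, &\kappa'_b&=-\tfrac{17}4-\tfrac32\ell, &\kappa'_{\rm other}&=0 .
\end{aligned}
\tag{4.14}
$$

Each factor includes real emission as well as virtual corrections. There are no electroweak double logarithms. At $\mu=2m_\chi$ the only logarithm of the weak scale is the small term proportional to $\lambda$.

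### 4.5 Indirect detection

To illustrate the size of the corrections, take $m_\chi=1$ TeV and $\mu=2$ TeV, with the rounded inputs

$$
g_3^2=1.04,\quad g_2^2=0.40,\quad g_1^2=0.13,\quad y_t^2=0.69,\quad\lambda=0.085,\quad v=242\ \text{GeV}.
$$

Substitution gives

$$
K_3=1.45,\qquad K_2=1.08,\qquad K_1=0.96,\qquad K_t=1.01,\qquad K_t'=1.01 .
$$

The top factors are close to one because of a cancellation. In $K_t$, QCD contributes $+19\%$, the electroweak gauge interactions $+4\%$ and the top Yukawa coupling $-23\%$. In $K_t'$, QCD contributes $+15\%$ and the top Yukawa loops $-12\%$. For these channels a QCD-only correction is further from the NLO answer than the Born rate is.

Table 3 compares Eq. (4.11) with the two-body approximation used in Ref. [2]. We obtain the latter by dropping the $K_f$ term and keeping only the phase-space corrections in the other factors.

| Model | $R$, two-body | $R$, NLO | Ratio |
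|---|---|---|---|
| $U(1)'_{B+L}$ | $1.78\times10^{-4}$ | $1.93\times10^{-4}$ | 1.09 |
| $U(1)'_L$ | $4.44\times10^{-5}$ | $4.82\times10^{-5}$ | 1.09 |
| $U(1)'^{\,c_V^t}_{\rm ax}$ | $9.40\times10^{-3}$ | $1.34\times10^{-2}$ | 1.43 |
| $U(1)'_{\rm ax}$ | $4.32\times10^{-2}$ | $5.86\times10^{-2}$ | 1.35 |
| $U(1)'_{t^c}$ | $7.59\times10^{-3}$ | $1.00\times10^{-2}$ | 1.32 |

**Table 3.** The rate coefficient of Eq. (2.4) at $m_\chi=1$ TeV, neglecting the light Yukawa couplings. The change in the third row is mostly the known QCD correction to the gluon channel.

The three-body term grows with $m_\chi$ as fast as the anomalous terms, but it carries one loop factor fewer. By Eq. (4.11), the anomalous channels exceed the top channels when

$$
8A_3^2a_3^2K_3+3A_2^2a_2^2K_2+A_1^2a_1^2K_1>\frac{a_t\Delta_t^2}2\Big(K_t+\frac{6\pi^2v^2}{m_\chi^2}K_t'\Big).
\tag{4.15}
$$

Holding the slowly varying coefficients at the values above, this becomes

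$$
0.23A_3^2+0.0094A_2^2+0.0003A_1^2>\Delta_t^2\Big[1+\Big(\frac{1.9\ \text{TeV}}{m_\chi}\Big)^2\Big].
\tag{4.16}
$$

The dominance of gauge bosons found in Ref. [2] therefore survives at NLO in the three models studied there. For general charges it requires roughly $|A_3|>2|\Delta_t|$, or $|A_2|>10|\Delta_t|$ if the weak anomaly is the main one.

In $U(1)'_{t^c}$, for example, the two-body approximation predicts that gluons take over near $m_\chi=9$ TeV. Eq. (4.16) shows that the anomalous channels instead saturate below 6% of the $s$-wave rate. At $m_\chi=10$ TeV the full rate exceeds the two-body one by more than a factor of ten.

## 5 Checks and Range of Validity

The following checks were not used in the derivation.

**Scale independence.** The logarithms in Eqs. (4.12)–(4.14) cancel against the one-loop running of $g_k$ and $y_f$, together with

$$
\frac{d\ln v}{d\ln\mu}=3C_H-3a_t,\qquad \frac{d\Delta_t}{d\ln\mu}=9a_t\Delta_t .
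$$

The second equation is the known running of the ALP–top coupling [7]. The running that $\Delta_t$ induces in the other charges belongs to the terms we dropped.

**The Konishi anomalous dimension.** Consider $\mathcal N=4$ super-Yang–Mills theory with $\hat a=g^2N/16\pi^2$, and give all four gauginos unit charge. This current belongs to the Konishi multiplet. For a conformal primary current of dimension $3+\gamma$, differentiating the two-point function gives [15]

$$
\frac{x^2\langle\partial\cdot J\ \partial\cdot J\rangle}{\langle J_\mu J_\mu\rangle}=2\gamma(2+\gamma).
\tag{5.1}
$$

Here $d=2iY$, and the Born value of the ratio is $48\hat a$. In units of $g^2N(d_ad_a)$ the invariants are

$$
I_1,\dots,I_8=4,\ 0,\ 0,\ 6,\ 6,\ -6,\ 2,\ -2 .
$$

The numerator has three relative corrections. Table 2 gives $\hat a(-18L-13)$, Eq. (4.7) gives $\hat a(6L+11)$, and the anomaly $A=4N$ gives $4\hat a$.

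The denominator is corrected by $\hat a[3-6(L+1)-6(L-\frac12)]=-12\hat aL$. The three terms are gauge exchange, the fermion self-energy and scalar exchange. The last is fixed by the two-loop gauge beta function [14], with its sign reversed for an axial current.

The $\overline{\rm MS}$ Yukawa coupling equals the supersymmetric one at this order, because all fields have the same Casimir [16]. Hence $2\gamma(2+\gamma)=48\hat a(1+2\hat a)$, which gives

$$
\gamma=12\hat a-48\hat a^2 .
$$

This is the known two-loop value [17].

**The scalar term in Eq. (4.5).** In the same theory, the part of $g^2F\tilde F$ orthogonal to $\partial\cdot J$ is a protected operator. Eq. (4.5) corrects its norm by $\frac{14}3\hat a$. Converting $g^4$ to the supersymmetric scheme gives $-\frac23\hat a$ [16], and projecting out $\partial\cdot J$ gives $-4\hat a$. The sum vanishes, as required.

**The terms of order $v^2$.** Take the superpotential $W=h\Phi_1\Phi_2\Phi_3$ with $m=h\langle\Phi_1\rangle$. Let $O_+$ be the variation of the Euclidean Lagrangian under $h\,\partial/\partial h$. Supersymmetry requires

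$$
\langle O_+O_+\rangle=0,\qquad \langle O_+O_+^\dagger\rangle=\partial^2\langle WW^\dagger\rangle .
$$

Put $z=\ln(m^2/\mu^2)-1$ and use units of $h^2m^2/16\pi^2$. For the Yukawa parts of the two correlators, Eq. (4.9) gives $-4B$ and $(-6L-9+2z)B$. The scalar potential in $O_+$ adds $4B$ to each. A separate evaluation of the scalar correlator gives $\langle WW^\dagger\rangle=(-6L-14+2z)D^2$. Since $\partial^2(LD^2)=(L-\frac32)B$, both identities hold.

**Limitations.** Eq. (4.11) is the $s$-wave rate into SM states from single $Z'$ exchange. It applies when $2m_\chi$ is well above the top threshold and well below the spectator masses. Final states containing a $Z'$ or a dark Higgs must be added when they are open, as must the $p$-wave near the $Z'$ resonance.

Formally, the first omitted term in the general result is the interference (2.5). For the gluon channel the next pure QCD correction is known [9], and for our inputs it adds about 9% of the Born rate.

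Our result is inclusive. It does not give the NLO photon spectrum or the strength of the $\gamma$ ray lines, and we have not derived new exclusion limits.

## 6 Conclusions

We have obtained the $s$-wave annihilation cross section of heavy Majorana DM through a $Z'$ with arbitrary charges, at NLO in the SM couplings. The anomalous channels change by $+45\%$, $+8\%$ and $-4\%$ for color, weak isospin and hypercharge at $m_\chi=1$ TeV. In the top channels the Yukawa corrections nearly cancel the QCD ones, so the two must be included together. Whether gauge bosons dominate the signal is decided by Eq. (4.15).

Eqs. (4.5) and (4.9) hold for general field content. They can therefore also be used for flavor-violating mediators and for the decays of heavy pseudoscalars.

## Appendix: Yukawa corrections to the correlator

**Enumeration.** In Majorana notation, integrating out the fermions produces the weight

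$$
\exp\left[-\tfrac14\mathrm{Tr}(SY\phi)^2-\tfrac18\mathrm{Tr}(SY\phi)^4+\dots\right].
$$

Contracting the scalars gives three connected vacuum graphs of order $Y^4$:

$$
\tfrac14\mathrm{Tr}(\Pi D\Pi D)-\tfrac14\mathrm{Tr}(\Sigma S\Sigma S)-\tfrac18\mathrm{Tr}(Y_aSY_cSY_aSY_cS)\,DD .
\tag{A.1}
$$

Here $\Pi_{ac}=(Y_aY_c)B$ and $\Sigma=Y_a\sigma Y_a$. In the last term the scalar lines join equal indices.

The correlator follows by replacing $Y$ with $d$ at two vertices, fixed at $x$ and $0$. The twelve ordered choices split as $4+4+4$ in each of the first two graphs, and as $4+8$ in the third. This gives rows 1–8 of Table 2. Traces odd in $\gamma_5$ vanish, because there is only one external vector and the two-trace graphs have two Dirac matrices per trace.

Terms of order $v^2$ follow by replacing one scalar line by $v_av_c$. In the first graph of Eq. (A.1) only row 2 survives, giving row 9; the other replacements produce tadpoles. Row 4 gives rows 10 and 12, and row 7 gives rows 11 and 15. In each of rows 5, 6 and 8 the two replacements are equal, giving rows 13, 14 and 16.

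**Renormalization.** The renormalized current is a sum of bare currents whose coefficients are the charges plus pure poles. By the bare equations of motion, the Yukawa part of its divergence is the bare operator with $d$ shifted by pure poles. The counterterms, including that of $v$, therefore multiply the $(4-2\epsilon)$-dimensional Born graphs by pure poles.

Define

$$
w=\frac{x^2D}4=\frac{1+\epsilon L+O(\epsilon^2)}{16\pi^2},
$$

where the $\overline{\rm MS}$ scale factor is included. All the graphs in Table 2 are infrared finite. Renormalization thus amounts to $w/\epsilon\to L/16\pi^2$ in the ratio to the Born graph.

**Bubble integrals.** We have $D\propto(x^2)^{-1+\epsilon}$ and $-\partial^2D=\delta$, as well as

$$
\partial^2(x^2)^{-\alpha}=4\alpha(\alpha-1+\epsilon)(x^2)^{-\alpha-1}.
$$

It follows that $B=8(1-\epsilon)^2D^2/x^2$ and $\sigma=-\frac12\gamma\cdot\partial D^2$. The basic traces are $\{S,S\}=2B$ and $\{\sigma,S\}=2BD$, and $D^3=\frac12wB$ at $\epsilon=0$. The same relations give

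$$
B*D=-D^2,\qquad S*S=-D,\qquad \sigma*S=-\tfrac12D^2,\qquad D*D^2=\frac{wD}{\epsilon(1-2\epsilon)} .
\tag{A.2}
$$

The Fourier transform of $D^2$ is

$$
P(p)=\frac1{16\pi^2}\Big(\frac1\epsilon+2+O(\epsilon)\Big)\Big(\frac{\mu^2}{p^2}\Big)^\epsilon .
$$

The ratio of the inverse transforms of $(\mu^2/p^2)^{2\epsilon}$ and $(\mu^2/p^2)^{\epsilon}$ is

$$
\frac{\Gamma(2-3\epsilon)\Gamma(\epsilon)}{\Gamma(2-2\epsilon)\Gamma(2\epsilon)}\Big(\frac{x^2\mu^2}4\Big)^\epsilon=2\left[1+\epsilon(L-1)\right]+O(\epsilon^2).
$$

Hence $D^2*D^2=2w(1/\epsilon+1)D^2$. Differentiating this and Eq. (A.2) gives, through order $\epsilon^0$,

$$
\begin{aligned}
D*B*D&=-w\left(\tfrac1\epsilon+2\right)D, &B*D*B&=-w\left(\tfrac2\epsilon-1\right)B,\\
S*\sigma*S&=-\tfrac w2\left(\tfrac1\epsilon+1\right)S, &\sigma*S*\sigma&=-w\left(\tfrac1\epsilon+\tfrac12\right)\sigma .
\end{aligned}
\tag{A.3}
$$

In addition, $S*S*\sigma=S*\sigma*S=-\frac12D^2*S$ and $S*S*S=-(w/D)S$. These results give every row except 7, 8 and 11.

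**Crossed integrals.** The remaining functions are

$$
\begin{aligned}
V_1(x)&=\int_{z,z'}\mathrm{tr}\left[S(x-z)S(z)S(-z')S(z'-x)\right]D(z-z'),\\
V_2(-x)&=\int_{z,z'}S(-z)S(z-z')S(z'-x)\,D(x-z)D(z').
\end{aligned}
$$

Write $\hat k=\gamma\cdot k$, so that $S(k)=-i\hat k/k^2$. For momenta with $k_1-k_2+k_3-k_4=0$, expanding the trace gives

$$
\mathrm{tr}[\hat k_1\hat k_2\hat k_3\hat k_4]=2\left[k_1^2k_3^2+k_2^2k_4^2-(k_1-k_2)^2(k_1-k_4)^2\right].
\tag{A.4}
$$

For $V_1$ the momenta are $(k,\,k-p,\,l-p,\,l)$. The first two terms of Eq. (A.4) each leave the sunrise integral, which is the transform of $D^3$. The last term cancels the scalar propagator and leaves $-2p^2P^2$. Therefore

$$
V_1=4D^3-2\,B*D*B=\frac{4w}\epsilon B+O(\epsilon).
\tag{A.5}
$$

This gives rows 7 and 11.

For $V_2$ we project with $\hat p$ and use the momenta $(p,\,k,\,k+l-p,\,l)$. The second and third terms of Eq. (A.4) leave equal sunrise integrals with opposite signs. The first term leaves $2p^2P^2$. Thus $V_2(p)=\frac i2\hat pP^2$. Since $\sigma(p)=-\frac i2\hat pP$, this is

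$$
V_2=2\,\sigma*S*\sigma .
\tag{A.6}
$$

Hence $r_8=2r_5$, which completes Table 2.
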